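\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{\bf A short proof of simultaneous semistable reduction\\ for residually tame coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Helminck's theorem that semistable vertex sets pull back to semistable vertex sets under residually tame coverings of non-archimedean curves. It rests on one computation with characteristic polynomials and on the Riemann--Hurwitz formula over the residue field. It needs no semistable reduction theorem, no Galois closure, and no prior classification of coverings of disks and annuli. The same computation then yields the equivalence between residually tame coverings and enhanced tame coverings of a metrized complex, including the local lifting theorem on which that equivalence depends.
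\end{abstract}

\section{Introduction}

Fix a non-archimedean field $K$ that is complete, algebraically closed and non-trivially valued. A covering of curves over $K$ is \emph{residually tame} if its Berkovich analytification induces a tame extension of completed residue fields at every point. The purpose of this paper is to give a short proof of the following theorem of Helminck \cite[Theorem 1.1]{Hel18}.

\begin{theorem}\label{ThmA}
Let $\phi:(X',D')\to(X,D)$ be a covering of marked curves and let $V$ be a semistable vertex set of $(X,D)$. If $\phi$ is residually tame, then $\phi^{-1}(V)$ is a semistable vertex set of $(X',D')$. It is strongly semistable whenever $V$ is.
\end{theorem}

Write $\Sigma$ for the metrized complex attached to $V$. By Theorem \ref{ThmA}, a residually tame covering of $(X,D)$ induces a covering of $\Sigma$. Recording in addition how the annuli above the edges are glued gives a functor $\mathcal{F}_{\Sigma}$ from residually tame coverings to \emph{enhanced tame coverings} of $\Sigma$. We also reprove the categorical form of the result, \cite[Theorem 1.2]{Hel18}.

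\begin{theorem}\label{ThmB}
The functor $\mathcal{F}_{\Sigma}:\mathrm{Cov}_{\mathrm{Tame}}(X,D)\to\mathrm{Cov}_{\mathcal{G}}(\Sigma)$ is an equivalence of categories.
\end{theorem}

The idea is to use functions on the covering curve, but none of its geometry. Suppose that the covering of residue curves over a type-$2$ point has ramification index $d$ at a point above $\tilde{t}=0$. Then some function $u^{d}/t$ has a reduction with value $1$ at that point. The coefficients of its characteristic polynomial live on the base, where we can follow them into a thin annulus. This shows that $|u^{d}/t-1|<1$ on exactly $d$ sheets over the annulus. If the residue characteristic does not divide $d$, these sheets form the covering $s^{d}=t$. If it does, they are not residually tame. This is Lemma \ref{Thin}, and both theorems follow from it.

The paper has three further sections. Section \ref{Prelim} contains the definitions and the standard facts that we use. Theorem \ref{ThmA} is proved in Section \ref{Reduction} and Theorem \ref{ThmB} in Section \ref{Enhanced}. We do not revisit the applications to fundamental groups and Jacobians in \cite[Section 5]{Hel18}.

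\subsection{Connections}

Theorem \ref{ThmA} extends a result of Liu and Lorenzini \cite[Theorem 2.3]{LL99}. The proof in \cite{Hel18} passes to the Galois closure and applies Berkovich's classification of the Galois coverings of disks and annuli whose local degrees are prime to the residue characteristic \cite[Theorems 6.3.2 and 6.3.5]{Ber93}. To verify that hypothesis, it first chooses a skeleton for $\phi$. This takes the semistable reduction theorem for $X'$ and the theory of morphisms of skeleta in \cite{ABBR15}. None of these ingredients occurs in our proof of Theorem \ref{ThmA}. For Theorem \ref{ThmB}, the original proof also quotes the lifting theorem \cite[Theorem 6.18]{ABBR15}, which rests on the theory of the tame fundamental group, as does the earlier work \cite{Sai97}. Here it is replaced by Proposition \ref{Star}, which we prove directly.

There are other routes to results of this kind, with wider scope and more machinery. Cohen, Temkin and Trushin \cite[Theorem 6.3.4]{CTT16} use their theory of the different function to decide when a skeleton pulls back to a skeleton, also for wild coverings. Achinger, H\"ubner, Lara and Stix \cite{AHLS26} extend tame coverings over semistable formal schemes of any dimension, using logarithmic geometry and approximation. Their tameness condition includes valuations of higher rank. H\"ubner and Temkin \cite{HT26}, building on \cite{CTT16}, show that wildness is detected at divisorial points; the last assertion of Lemma \ref{Thin} is an elementary instance of this phenomenon. Over discretely valued fields, \cite{Hel20} gives a proof by commutative algebra.

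Several of our steps have precedents. The outline of Proposition \ref{Local}, with its minimal non-split point, follows Berkovich's treatment of the Galois case as we recall it. The Riemann--Hurwitz argument on a residual projective line also appears in \cite{Hel18}. The correspondence between branches and points of residue curves is developed in general by Ducros \cite{Duc24}, who also recognizes Kummer coverings by extracting a root and comparing degrees. Our contribution is the direct proof of Lemma \ref{Thin}, and the observation that it makes the ingredients listed above unnecessary.

\section{Preliminaries}\label{Prelim}

\subsection{Tame coverings and Kummer coverings}

Our notation is as follows.
\begin{enumerate}
\item $R$ is the valuation ring of $K$, $k$ is its residue field and $p=\mathrm{char}(k)$. If $p=0$, then $p\nmid d$ for every $d\geq1$.
\item Curves are smooth and proper, but not necessarily connected. A \emph{marked curve} is a curve $X/K$ with a finite set $D\subset X(K)$. A \emph{covering} $\phi:(X',D')\to(X,D)$ is a finite morphism, \'etale over $X\setminus D$, with $D'=\phi^{-1}(D)$. Its analytification is also written $\phi$.
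\item For a point $x$ of a Berkovich space, $\cO_{x}$ is the local ring and $\cH(x)$ is the completed residue field. If $|f(x)|\leq1$, then $\tilde{f}$ is the image of $f$ in the residue field $\tilde{\cH}(x)$ of $\cH(x)$.
\item In the affine line with coordinate $t$, the point $\eta_{a,r}$ is the supremum norm of the disk $\{|t-a|\leq r\}$.
\end{enumerate}

\begin{mydef}\textit{(Semistable vertex sets)}
A \emph{semistable vertex set} of $(X,D)$ is a finite set $V\subset X^{\an}$ of type-$2$ points such that $X^{\an}\setminus V$ is a disjoint union of open disks and finitely many open annuli, with the points of $D$ lying in distinct disks. It is \emph{strongly semistable} if each of the annuli has two distinct boundary points in $V$.
\end{mydef}

\begin{mydef}\textit{(Tame and split coverings)}
A finite extension $L/F$ of complete valued fields is \emph{tame} if $\tilde{L}/\tilde{F}$ is separable, $p\nmid[|L^{*}|:|F^{*}|]$, and
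\[
[L:F]=[\tilde{L}:\tilde{F}]\cdot[|L^{*}|:|F^{*}|].
\]
A finite \'etale morphism $Y\to U$ of analytic spaces is \emph{tame} (resp.\ \emph{split}) \emph{over} $x\in U$ if $\cH(y)/\cH(x)$ is tame (resp.\ trivial) for every $y$ above $x$. It is a \emph{tame covering} if it is tame over every point. We write $\cT(U)$ for the category of tame coverings of $U$. A covering of $(X,D)$ is \emph{residually tame} if it restricts to a tame covering of $X^{\an}\setminus D$. No condition is needed over $D$, where all completed residue fields equal $K$.
\end{mydef}

\begin{mydef}\textit{(Kummer coverings)}
Let $U=\{r_{1}<|t|<r_{2}\}$ with $0\leq r_{1}<r_{2}\leq\infty$. For $p\nmid d$, put $U^{(d)}=\{r_{1}<|s|^{d}<r_{2}\}$ and map it to $U$ by $t=s^{d}$. A covering of $U$ is \emph{Kummer} if it is isomorphic to a finite disjoint union of such coverings.
\end{mydef}

The covering $U^{(d)}\to U$ is connected and Galois with group $\mu_{d}$, and so it is tame. It has a single point above $\eta_{0,r}$, since $\mu_{d}$ fixes $\eta_{0,r^{1/d}}$.

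\subsection{Three standard facts}

\noindent\textbf{(F1)} \textit{Germs} \cite[Theorem 3.4.1]{Ber93}. The functor $Y\mapsto\prod_{y\mapsto x}\cH(y)$ is an anti-equivalence from finite \'etale coverings of the germ $(U,x)$ to finite separable $\cH(x)$-algebras. In particular, coverings with isomorphic fibers over $x$ are isomorphic near $x$, and the set of points over which a covering is split is open.

\medskip
\noindent\textbf{(F2)} \textit{The affine line} \cite[Sections 1.4 and 4.2]{Ber90}. If $x$ has type $1$ or $4$, then $\cH(x)$ has residue field $k$ and value group $|K^{*}|$. As $k$ is algebraically closed and $|K^{*}|$ is divisible, $\cH(x)$ then has no non-trivial tame extension. Every other point is some $\eta_{a,r}$ with $r>0$. If $r\notin|K^{*}|$ (type $3$), the residue field is $k$ and the value group is $|K^{*}|\times r^{\mathbf{Z}}$. If $r=|b|$ with $b\in K$ (type $2$), the value group is $|K^{*}|$ and the residue field is the rational function field in the reduction of $(t-a)/b$.

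Open disks, open annuli and punctured open disks are locally path-connected and simply connected. By (F1), a covering of one of them that is split over every point is therefore trivial.

\medskip
\noindent\textbf{(F3)} \textit{Tangent directions} \cite[Section 5]{BPR13}. Let $x\in X^{\an}$ have type $2$, so that $\tilde{\cH}(x)$ is the function field of a curve $C_{x}/k$, and let $c\in C_{x}(k)$. There is a rational function $t$ with $|t(x)|=1$, whose reduction is a uniformizer at $c$, such that the tangent direction $c$ is represented by nested open sets that $t$ identifies with $\{\rho<|t|<1\}$, for $\rho$ close to $1$. We call these the \emph{thin annuli at $c$}. Every neighborhood of $x$ contains one, and
\begin{equation}\label{Small}
f\in\cO_{x},\quad|f(x)|\leq1,\quad\tilde{f}(c)=0\quad\Longrightarrow\quad|f|<1\text{ on some thin annulus at }c.
\end{equation}

For Theorem \ref{ThmA} we need (F3) only on $\mathbf{P}^{1}$, where it is elementary. After a change of coordinate, $x=\eta_{0,1}$ and $c=0$. Then $\tilde{f}$ is the reduction of some $f_{0}=P/Q$ with $P,Q\in R[t]$, $P(0)=0$ and $Q(0)=1$. We have $|f_{0}|<1$ on the open unit disk and $|f-f_{0}|<1$ near $x$, which gives \eqref{Small}. On a general curve one approximates $f$ by a rational function in the same way and applies the slope formula \cite[Theorem 5.15]{BPR13}.

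\section{Simultaneous semistable reduction for residually tame coverings}\label{Reduction}

In this section we prove Theorem \ref{ThmA}. We describe a tame covering first over a thin annulus, then near a point, and then over a whole disk or annulus.

\begin{lemma}\label{Thin}
Let $x\in X^{\an}$ have type $2$, and let $\phi:Y\to U$ be a finite \'etale covering of a neighborhood of $x$ that is tame over $x$. Let $c_{1},\dots,c_{m}$ be the points of $C'=\coprod_{y\mapsto x}C_{y}$ above $c\in C_{x}(k)$, with ramification indices $d_{1},\dots,d_{m}$. For every sufficiently thin annulus $A$ at $c$, we have
\[
\phi^{-1}(A)=A_{1}\sqcup\dots\sqcup A_{m}
\]
with $A_{i}$ open and of degree $d_{i}$ over $A$. If $p\nmid d_{i}$, then $A_{i}\simeq A^{(d_{i})}$ over $A$. If $p\mid d_{i}$, then $A_{i}\to A$ is not tame.
\end{lemma}

\begin{proof}
The algebra $B=(\phi_{*}\cO_{Y})_{x}$ is free over $\cO_{x}$, say of rank $n$, and has dense image in $L=\prod_{y\mapsto x}\cH(y)$. The value group of $\cH(x)$ is divisible, so the tame extensions $\cH(y)/\cH(x)$ are unramified. Hence $n=\sum d_{j}$, and a $k(C_{x})$-basis of $k(C')$ lifts to a basis of the ring of integers of $L$.

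Suppose that $g\in B$ is integral in $L$ and that $\tilde{g}$ is regular at every $c_{j}$, with value $0$ or $1$. Let $\delta$ be the sum of the $d_{j}$ for which $\tilde{g}(c_{j})=1$. We claim that, for $A$ thin enough,
\begin{equation}\label{Sheets}
\phi^{-1}(A)=\{|g-1|<1\}\sqcup\{|g|<1\},\quad\text{and the first set has degree }\delta\text{ over }A.
\end{equation}
Indeed, the characteristic polynomial $\chi\in\cO_{x}[z]$ of $g$ reduces to that of $\tilde{g}$. The latter is regular at $c$ and specializes there to $(z-1)^{\delta}z^{n-\delta}$, because the fiber of $C'$ over $c$ has algebra $\prod_{j}k[T]/(T^{d_{j}})$. By \eqref{Small}, all coefficients of $\chi-(z-1)^{\delta}z^{n-\delta}$ have absolute value less than $1$ on a thin annulus $A$. At each point of $A$, exactly $\delta$ roots of $\chi$ therefore reduce to $1$, and the others reduce to $0$. These roots are the values of $g$ on the geometric fiber, which proves \eqref{Sheets}.

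By weak approximation and density, choose $u_{i}\in B$, integral in $L$, such that $\tilde{u}_{i}$ is a uniformizer at $c_{i}$ and vanishes to order greater than $d_{j}$ at each other $c_{j}$. Put $g_{i}=u_{i}^{d_{i}}/t$. After scaling $u_{i}$ by a constant, we have $\tilde{g}_{i}(c_{i})=1$ and $\tilde{g}_{i}(c_{j})=0$ for $j\neq i$. By \eqref{Sheets}, the set
\[
A_{i}=\{|g_{i}-1|<1\}\subset\phi^{-1}(A)
\]
is open and closed, of degree $d_{i}$. Applying \eqref{Sheets} to $g_{i}g_{j}$ gives $|g_{i}g_{j}|<1$ for $i\neq j$, so the $A_{i}$ are disjoint. Their degrees add up to $n$, so they cover $\phi^{-1}(A)$.

If $p\nmid d_{i}$, the binomial series for $g_{i}^{-1/d_{i}}$ converges on $A_{i}$, and $s=u_{i}g_{i}^{-1/d_{i}}$ satisfies $s^{d_{i}}=t$. This defines a morphism $A_{i}\to A^{(d_{i})}$ over $A$. It is an isomorphism, since the target is connected and both coverings have degree $d_{i}$.

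If $p\mid d_{i}$, choose $b\in K$ with $x'=\eta_{0,|b|}\in A$, and a point $y'\in A_{i}$ above $x'$. Then $\tilde{\cH}(x')=k(\tau)$, where $\tau$ is the reduction of $t/b$. As $|g_{i}(y')-1|<1$, the element $\tau$ is the $d_{i}$-th power of the reduction of $u_{i}/b^{1/d_{i}}$ at $y'$. So $\tilde{\cH}(y')$ contains $\tau^{1/p}$ and is inseparable over $\tilde{\cH}(x')$.
\end{proof}

\begin{lemma}\label{Point}
Let $\phi$ be a tame covering of an open subset of the affine line containing the circle $\{|t|=r\}$, where $r>0$. Suppose that $\phi$ is split over every point of this circle other than $x=\eta_{0,r}$. Then $\phi$ is isomorphic near $x$ to a Kummer covering.
\end{lemma}

\begin{proof}
Let $y$ lie above $x$ and put $d=[\cH(y):\cH(x)]$. It suffices to show that $p\nmid d$ and that $|u^{d}/t-1|<1$ for some $u\in\cH(y)$. The binomial series then gives a $d$-th root of $t$ in $\cH(y)$. This root has degree $d$ over $\cH(x)$, so $\cH(y)=\cH(x)(t^{1/d})$, and we conclude by (F1).

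Suppose that $x$ has type $3$. Then $\tilde{\cH}(y)=k$, so $d$ is the index of the value groups and $p\nmid d$. The group $|\cH(y)^{*}|/|K^{*}|$ is torsion-free and contains $r^{\mathbf{Z}}$ with index $d$. It is thus cyclic, and $r=|u|^{d}$ for some $u\in\cH(y)$. After scaling $u$ by a constant, $u^{d}/t$ reduces to $1$.

Suppose that $x$ has type $2$, and scale $t$ so that $r=1$. By Lemma \ref{Thin}, the separable morphism $C_{y}\to C_{x}=\mathbf{P}^{1}_{k}$ of degree $d$ is tamely ramified. By the same lemma it is unramified over each $c\neq0,\infty$, because $\phi$ is split over the thin annuli at $c$. If there are $m_{0}$ points above $0$ and $m_{\infty}$ above $\infty$, the Riemann--Hurwitz formula reads
\[
2g(C_{y})-2=-2d+(d-m_{0})+(d-m_{\infty})=-m_{0}-m_{\infty}.
\]
Hence $g(C_{y})=0$ and $m_{0}=m_{\infty}=1$. So $d$ is a ramification index, and $p\nmid d$. The function $\tilde{t}$ has a single zero and a single pole on the rational curve $C_{y}$, both of order $d$. It is therefore a $d$-th power, and we let $u$ lift a $d$-th root.
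\end{proof}

\begin{prop}\label{Local}
\textit{(Tame coverings of disks and annuli)}
\begin{enumerate}
\item A tame covering of an open disk is trivial.
\item A tame covering of an open annulus or of a punctured open disk is Kummer.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi:Y\to U$ be the covering and let $n$ be its degree.

(1) Let $Z$ be the closed set of points over which $\phi$ is not split. By (F2), it suffices to show that $Z$ is empty. Write $x'\leq x$ if $|f(x')|\leq|f(x)|$ for all $f\in K[t]$. The points below a given point of $U$ form a compact subset of $U$. So if $Z$ is non-empty, it has a minimal element $x$ by Zorn's lemma. By (F2), $x$ is not of type $1$ or $4$, and after a translation $x=\eta_{0,r}$ with $r>0$.

By minimality, $\phi$ is split over every other point of $\{|t|\leq r\}$. Lemma \ref{Point} shows that $\phi$ agrees near $x$ with a Kummer covering. That covering is split over $\eta_{0,r'}$ for $r'$ slightly smaller than $r$, so all its components have degree $1$. Hence $\phi$ is split over $x$, a contradiction.

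(2) A point of $U$ that is not of the form $\eta_{0,r}$ lies in an open disk $\{|t-b|<|b|\}\subset U$, so $\phi$ is split over it by (1). By Lemma \ref{Point}, $\phi$ then agrees with a Kummer covering near each $\eta_{0,r}\in U$. Let $N$ be the largest divisor of $n!$ with $p\nmid N$. The pullback of $\phi$ to $U^{(N)}$ is split over every point, and hence trivial by (F2). Each component of $Y$ is thus a quotient of $U^{(N)}$ by a subgroup of $\mu_{N}$, which is $U^{(d)}$ for some $d\mid N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The set $V'=\phi^{-1}(V)$ is finite and consists of type-$2$ points. Let $U$ be a component of $X^{\an}\setminus V$. If $U$ is an annulus or a disk without a marked point, Proposition \ref{Local} shows that $\phi^{-1}(U)$ is a finite disjoint union of annuli or of disks respectively, and it does not meet $D'$.

Now let $U=\{|t|<1\}$ be a disk with marked point $t=0$. Then $\phi^{-1}(U)\setminus D'$ is a disjoint union of punctured disks $s^{d_{i}}=t$. The idempotents of this decomposition and the function $s$ extend across $D'$. Indeed, each point of $D'$ has a disk as a neighborhood, and a bounded Laurent series on a punctured disk has no polar part. So $\phi^{-1}(U)=\coprod Y_{i}$, and $s$ maps $Y_{i}$ to the open unit disk. This is a finite morphism of smooth analytic curves of degree $1$, and hence an isomorphism. Each $Y_{i}$ is therefore a disk containing exactly one point of $D'$. This proves that $V'$ is a semistable vertex set of $(X',D')$.

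Finally, let $U'$ be an annulus of $X'^{\an}\setminus V'$ above an annulus $U$. By compactness, the closure of $U'$ maps onto the closure of $U$. If $U$ has two distinct boundary points, then so does $U'$.
\end{proof}

\begin{rem}
The version for models, stated in \cite[Section 3]{Hel18}, follows from the usual dictionary, as it does there. Semistable models of $(X,D)$ correspond bijectively to semistable vertex sets, and $\phi$ extends to a finite morphism $\mathcal{X}'\to\mathcal{X}$ of the corresponding models if $V'=\phi^{-1}(V)$ \cite[Theorems 5.8 and 5.13]{ABBR15}. Semistable models are normal, so $\mathcal{X}'$ is the normalization of $\mathcal{X}$ in $K(X')$. This normalization is thus (strongly) semistable and finite over $\mathcal{X}$.
\end{rem}

\begin{rem}
In \cite{Hel18}, the dilation factors are shown to be prime to $p$ by passing to points of type $3$. Lemma \ref{Thin} uses points of type $2$ instead. Our proof therefore applies without change when $|K^{*}|=\mathbf{R}_{>0}$, in which case there are no points of type $3$.
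\end{rem}

\section{Enhanced coverings of metrized complexes}\label{Enhanced}

In this section we prove Theorem \ref{ThmB}. We first lift coverings of the residue curves and then glue the lifts. As in \cite[Section 4]{Hel18}, where enhanced coverings are defined, we take $X$ connected and $V$ strongly semistable. Loops are dealt with in Remark \ref{Loops}.

\subsection{Lifting coverings of residue curves}

For $v\in V$, let $Y(v)$ be the union of $v$ and the adjacent components of $X^{\an}\setminus(V\cup D)$. We recall its structure from \cite[Sections 3--5]{BPR13}. The components are indexed by the points $c\in C_{v}(k)$, and we call them $U_{c}$. The thin annuli at $c$ are the concentric subannuli of $U_{c}$ at its end $v$. There is a finite set $S_{v}\subset C_{v}(k)$, corresponding to the edges of $\Sigma$ at $v$, such that $U_{c}$ is an annulus or a punctured disk for $c\in S_{v}$ and a disk otherwise. Shrinking finitely many $U_{c}$ to thin annuli gives a basis of open neighborhoods of $v$, which we call \emph{basic}.

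Proposition \ref{Local} has the following consequence for a thin annulus $A\subset U_{c}$.
\begin{itemize}
\item[$(\dagger)$] The restriction functor $\cT(U_{c})\to\cT(A)$ is an equivalence if $c\in S_{v}$. It is an equivalence onto the subcategory of trivial coverings if $c\notin S_{v}$.
\end{itemize}
Here we use that, over either space, the morphisms between the connected Kummer coverings of degrees $d$ and $d'$ are the maps $s\mapsto\zeta s^{d/d'}$ with $d'\mid d$ and $\zeta\in\mu_{d'}$.

\begin{rem}\label{Labels}
In Lemma \ref{Thin}, suppose that $g\in B$ is integral in $L$ and that $\tilde{g}$ is regular at all $c_{j}$ and vanishes at $c_{i}$. Applying \eqref{Sheets} to $gg_{i}$ shows that $|g|<1$ on $A_{i}$ once $A$ is thin enough. Thus $A_{i}$ is the branch of $Y$ that reduces to $c_{i}$. In particular, the bijection $c_{i}\leftrightarrow A_{i}$ is independent of the $u_{i}$ and compatible with morphisms of coverings.
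\end{rem}

Let $\cT(C_{v},S_{v})$ be the category of finite, separable, tamely ramified morphisms of curves $C'\to C_{v}$ that are unramified outside $S_{v}$.

\begin{prop}\label{Star}
The functor $Y'\mapsto C'=\coprod_{y\mapsto v}C_{y}$ is an equivalence $\cT(Y(v))\to\cT(C_{v},S_{v})$. For $c\in S_{v}$, the components of $Y'$ above $U_{c}$ correspond functorially to the points of $C'$ above $c$. A point of ramification index $d$ corresponds to a copy of $U_{c}^{(d)}$.
\end{prop}

\begin{proof}
Lemma \ref{Thin}, Remark \ref{Labels} and $(\dagger)$ show that $C'$ lies in $\cT(C_{v},S_{v})$, and they give the last two assertions.

Unramified extensions of $\cH(v)$ are equivalent to separable extensions of $k(C_{v})$. By (F1), a morphism of residue coverings therefore lifts to a unique morphism of germs at $v$. The lift is defined over a basic neighborhood, and by $(\dagger)$ it extends uniquely over each $U_{c}$ that was shrunk. So the functor is fully faithful.

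Now let $C'\in\cT(C_{v},S_{v})$, which we may assume to be connected. Write $k(C')=k(C_{v})[z]/(\tilde{P})$ with $\tilde{P}$ monic and separable. Lift $\tilde{P}$ to a monic polynomial $P\in K(X)[z]$. Its discriminant $\Delta$ satisfies $|\Delta(v)|=1$. Choose a basic neighborhood $W$ on which $\Delta^{-1}$ and the coefficients of $P$ have no poles, and in which every $U_{c}$ with $c\in S_{v}$ has been shrunk. The equation $P=0$ defines a finite \'etale covering of $W$. Its fiber over $v$ is the unramified extension with residue field $k(C')$.

On a disk $U_{c}\subset W$, the maximum principle bounds $\Delta^{-1}$ and the coefficients of $P$ by their absolute values at $v$, and so by $1$. At every point of such a disk, $P$ thus has integral coefficients and unit discriminant. The fiber is then unramified, and in particular tame. After shrinking the finitely many thin annuli further, Lemma \ref{Thin} shows that the covering is Kummer over each of them, and trivial if $c\notin S_{v}$. By $(\dagger)$, it extends to a tame covering of $Y(v)$.
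\end{proof}

\subsection{The equivalence of categories}

We spell out the definitions of \cite[Section 4.1]{Hel18} in our notation. A finite edge $e=vw$ of $\Sigma$ corresponds to an annulus $U_{e}\subset Y(v)\cap Y(w)$, and to points $c_{v,e}\in S_{v}$ and $c_{w,e}\in S_{w}$. A \emph{tame covering} $\Sigma'\to\Sigma$ of metrized complexes amounts to the following data:
\begin{enumerate}
\item for each $v\in V$, an object $C'_{v}$ of $\cT(C_{v},S_{v})$;
\item for each finite edge $e=vw$, a bijection preserving ramification indices between the points of $C'_{v}$ above $c_{v,e}$ and the points of $C'_{w}$ above $c_{w,e}$.
\end{enumerate}
The finite vertices of $\Sigma'$ are the components of the $C'_{v}$. Its finite edges are the matched pairs, and its infinite edges are the points above the remaining elements of the $S_{v}$. The dilation factors are the ramification indices, and they determine the edge lengths. A morphism over $\Sigma$ is a family of $C_{v}$-morphisms that respects the matchings.

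\begin{mydef}\textit{(Enhanced tame coverings)}
Let $\Sigma'\to\Sigma$ be a tame covering, and let $Y'_{v}\in\cT(Y(v))$ be the lift of $C'_{v}$ given by Proposition \ref{Star}. A finite edge $e'$ above $e=vw$ determines one annulus over $U_{e}$ in $Y'_{v}$ and one in $Y'_{w}$. \emph{Gluing data} consist of a $U_{e}$-isomorphism between these two annuli for each $e'$. An \emph{enhanced tame covering} is a tame covering of $\Sigma$ with gluing data. These form a category $\mathrm{Cov}_{\mathcal{G}}(\Sigma)$, whose morphisms are the morphisms over $\Sigma$ whose lifts commute with the gluing data.
\end{mydef}

In \cite{Hel18} the lifts are taken from \cite[Theorem 6.18]{ABBR15}. Such lifts are unique up to unique isomorphism, so after removing the punctures they are our $Y'_{v}$, and the category is the same.

Let $\mathrm{Cov}_{\mathrm{Tame}}(X,D)$ be the category of residually tame coverings of $(X,D)$. The functor $\mathcal{F}_{\Sigma}$ sends such a covering $\phi$ to the metrized complex of $\phi^{-1}(V)$. Here $Y'_{v}=\phi^{-1}(Y(v))$, and the gluing data are the identity maps of the annuli in $X'^{\an}$.

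\begin{proof}[Proof of Theorem \ref{ThmB}]
We write $\mathcal{F}_{\Sigma}$ as a composite of three equivalences.

The first is the restriction $\mathrm{Cov}_{\mathrm{Tame}}(X,D)\to\cT(X^{\an}\setminus D)$. By Proposition \ref{Local}, a tame covering of $X^{\an}\setminus D$ is Kummer over each punctured disk. Adding the origins extends it to a smooth analytic curve that is finite over $X^{\an}$. Morphisms extend uniquely, being of the form $s\mapsto\zeta s^{d/d'}$. For a covering that comes from $X'$, the proof of Theorem \ref{ThmA} shows that this construction recovers $X'^{\an}$. We conclude by GAGA \cite[Section 3.4]{Ber90}: analytification is an equivalence between finite $X$-schemes and analytic spaces finite over $X^{\an}$, and it preserves and reflects smoothness and \'etaleness.

The second is restriction to the open sets $Y(v)$. They cover $X^{\an}\setminus D$, their pairwise intersections are disjoint unions of annuli $U_{e}$, and no three of them meet. Hence $\cT(X^{\an}\setminus D)$ is equivalent to the category of families $Y'_{v}\in\cT(Y(v))$ equipped with $U_{e}$-isomorphisms
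\[
\theta_{e}:Y'_{v}|_{U_{e}}\longrightarrow Y'_{w}|_{U_{e}},
\]
one for each finite edge $e=vw$.

The third replaces each $Y'_{v}$ by $C'_{v}$, using Proposition \ref{Star}. To give $\theta_{e}$ is to give a degree-preserving bijection between the components of its two sides, together with a $U_{e}$-isomorphism for each matched pair. By Proposition \ref{Star}, the bijections are exactly the matchings that define a tame covering $\Sigma'\to\Sigma$, and the isomorphisms are exactly its gluing data. Likewise, a family of morphisms commutes with the $\theta_{e}$ if and only if it respects the matchings and commutes with the gluing data. This identifies the category of families $(Y'_{v},\theta_{e})$ with $\mathrm{Cov}_{\mathcal{G}}(\Sigma)$. By construction, the composite of the three functors is $\mathcal{F}_{\Sigma}$.
\end{proof}

\begin{rem}\label{Loops}
If $\Sigma$ has loops, define $Y(v)$ with a separate copy of $U_{e}$ for each end of $e$ at $v$. Then $X^{\an}\setminus D$ is obtained from $\coprod_{v}Y(v)$ by identifying the two copies of each $U_{e}$, and the definitions and proofs of this section apply as before. So Theorem \ref{ThmB} holds for every semistable vertex set.
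\end{rem}

\begin{thebibliography}{ABBR15}

\bibitem[ABBR15]{ABBR15}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff.
Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta.
\emph{Res. Math. Sci.} 2 (2015), Art.~7.

\bibitem[AHLS26]{AHLS26}
P.~Achinger, K.~H\"ubner, M.~Lara and J.~Stix.
Tame fundamental groups of rigid spaces. arXiv:2608.12601.

\bibitem[Ber90]{Ber90}
V.~G.~Berkovich.
\emph{Spectral theory and analytic geometry over non-Archimedean fields}.
Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber93}
V.~G.~Berkovich.
\'Etale cohomology for non-Archimedean analytic spaces.
\emph{Publ. Math. IH\'ES} 78 (1993), 5--161.

\bibitem[BPR13]{BPR13}
M.~Baker, S.~Payne and J.~Rabinoff.
On the structure of non-Archimedean analytic curves.
In \emph{Tropical and non-Archimedean geometry}, Contemp. Math. 605 (2013), 93--121.

\bibitem[CTT16]{CTT16}
A.~Cohen, M.~Temkin and D.~Trushin.
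Morphisms of Berkovich curves and the different function.
\emph{Adv. Math.} 303 (2016), 800--858.

\bibitem[Duc24]{Duc24}
A.~Ducros.
La structure des courbes analytiques. arXiv:2405.10619.

\bibitem[Hel18]{Hel18}
P.~A.~Helminck.
Skeletal filtrations of the fundamental group of a non-archimedean curve. arXiv:1808.03541.

\bibitem[Hel20]{Hel20}
P.~A.~Helminck.
A generalization of the Newton--Puiseux algorithm for coverings of semistable models. arXiv:2007.09449.

\bibitem[HT26]{HT26}
K.~H\"ubner and M.~Temkin.
Largeness of the wild locus. arXiv:2610.11864.

\bibitem[LL99]{LL99}
Q.~Liu and D.~Lorenzini.
Models of curves and finite covers.
\emph{Compositio Math.} 118 (1999), 61--102.

\bibitem[Sa\"i97]{Sai97}
M.~Sa\"idi.
Rev\^etements mod\'er\'es et groupe fondamental de graphe de groupes.
\emph{Compositio Math.} 107 (1997), 319--338.

\end{thebibliography}

\end{document}
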